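\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=35mm,right=35mm,top=34mm,bottom=40mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\dpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Transport of normal currents by duality]{A short proof of well-posedness\\ for the transport of normal currents}
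\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonicatto and Del Nin showed that the Geometric Transport Equation is well posed for normal currents if the velocity field belongs to $L^1_t\Lip_x$. We give a short and elementary proof of their theorem. We test the equation with forms pulled back along the flow of a mollified field, and Cartan's formula shows that the resulting error contains no derivative of the field. Neither the decomposability bundle nor any other differentiability result for Lipschitz maps is needed. The same computation gives stability in the flat norm.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Borel vector field $b\colon[0,1]\times\R^d\to\R^d$, with time slices $b_t:=b(t,\cdot)$, and an integer $0\le k\le d$. The motion of $k$-currents with velocity $b$ is governed by the Geometric Transport Equation
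\begin{equation}\label{eq:GTE}\tag{GTE}
\frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0,\qquad \Lcal_{b_t}T_t:=-b_t\wedge\partial T_t-\partial(b_t\wedge T_t),
\end{equation}
which includes the continuity equation ($k=0$) and the transport equation ($k=d$).

Bonicatto, Del Nin and Rindler solved the initial value problem for smooth fields in \cite{BDR}, and for autonomous Lipschitz fields and normal currents in \cite{BDR-Lip}. Bonicatto and Del Nin \cite{BD} then treated all fields such that
\begin{equation}\label{eq:L}\tag{L}
\int_0^1\big(\|b_t\|_\infty+\Lip(b_t)\big)\,\dd t<\infty .
\end{equation}
We refer to \cite{Bon,DFLM} for later work on the equation. The purpose of this note is to give a simpler proof of the main result of \cite{BD}, which we now state (it is the union of Theorems \ref{thm:existence} and \ref{thm:uniqueness} below).

\begin{theorem*}
Assume \eqref{eq:L}, and let $\Phi^0_t$ be the flow of $b$ from time $0$ to time $t$. For every normal current $\bar T\in\Nrm_k(\R^d)$, equation \eqref{eq:GTE} has exactly one solution in $L^\infty([0,1];\Nrm_k(\R^d))$ with initial datum $\bar T$, namely
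\[
T_t=(\Phi^0_t)_*\bar T,\qquad t\in[0,1].
\]
\end{theorem*}

The uniqueness proofs in \cite{BDR-Lip,BD} build a space-time current out of the solution and straighten it with the flow. This requires differentiating a non-smooth flow at almost every point with respect to a possibly singular measure, which is done with the decomposability bundle of Alberti and Marchese \cite{AM}. In \cite{BD} that theory must first be extended to maps that are only absolutely continuous in time.

We differentiate only smooth flows. Let $b^j$ be a mollification of $b$, and let $X^j_{t,\tau}$ be its flow from time $t$ to time $\tau$. Testing a solution with the forms $\omega^j_t:=(X^j_{t,\tau})^*\omega$ gives
\[
\dpr{T_\tau-(X^j_{0,\tau})_*\bar T,\omega}
=\int_0^\tau \dpr{(b_t-b^j_t)\wedge T_t,d\omega^j_t}+\dpr{(b_t-b^j_t)\wedge\partial T_t,\omega^j_t}\,\dd t .
\]
The field $b-b^j$ is not differentiated here. The full gradient of $\omega^j_t$ involves second derivatives of the flow and may blow up as $j\to\infty$, but only $d\omega^j_t=(X^j_{t,\tau})^*d\omega$ appears, and this form stays bounded. Hence the right-hand side tends to zero and $T_\tau=(\Phi^0_\tau)_*\bar T$.

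The ingredients are classical. Proving uniqueness by testing with solutions of an approximate adjoint problem is Holmgren's method, and for $k=0$ our argument is the usual one for the continuity equation, see \cite[Proposition 8.1.7]{AGS}. The case of smooth fields is \cite[Theorem 3.6]{BDR}. The estimate of the error is modelled on the one used to define Lipschitz pushforwards in \cite[4.1.14]{Federer}. Existence by approximation is sketched in remarks in \cite[Section 3]{BDR-Lip} and \cite[Section 4]{BD}, and we only supply the details. Our contribution is the observation that, for every $k$, the same approximation also gives uniqueness. No result of \cite{AM,BD,BDR-Lip,BDR} is used in the proofs.

The note is arranged as follows. Section \ref{sec:prelims} collects standard facts on currents, weak solutions and flows, and Section \ref{sec:approx} introduces the mollified fields. Existence is proved in Section \ref{sec:existence} and uniqueness in Section \ref{sec:uniqueness}. Section \ref{sec:stability}, which is not needed for the theorem, contains a stability estimate and two comments on the hypotheses.

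\section{Preliminaries and notation}\label{sec:prelims}

We write $B_r$ for the closed ball of radius $r$ centred at the origin, and $\|u\|_K:=\sup_K|u|$. Throughout, $b$ satisfies \eqref{eq:L} and
\[
R:=\int_0^1\|b_t\|_\infty\,\dd t,\qquad L:=\exp\Big(\int_0^1\Lip(b_t)\,\dd t\Big)\ge1 .
\]
After setting $b_t=0$ for a null set of times, we may assume that every $b_t$ is bounded and Lipschitz. For compact $K$, the map $t\mapsto b_t|_K$ takes values in the separable space $C^0(K;\R^d)$. It is therefore strongly measurable, and belongs to $L^1([0,1];C^0(K;\R^d))$.

\subsection{Currents and the Lie derivative}
Our terminology is that of \cite{Federer}. Let $\Dscr^k(\R^d)$ be the space of smooth compactly supported $k$-forms, and let $\|\omega\|_\infty$ be the supremum of the comass of $\omega$. For a form $\omega$ and a current $T$ we set
\[
\|\omega\|_\flat:=\max\{\|\omega\|_\infty,\|d\omega\|_\infty\},\qquad \Nbf(T):=\Mbf(T)+\Mbf(\partial T),
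\]
where $\Mbf$ is the mass. The space $\Nrm_k(\R^d)$ consists of the $k$-currents with $\Nbf(T)<\infty$. For such currents $T$ and $\partial T$ are measures, so they act on continuous compactly supported forms. When $k=0$, all terms containing $\partial T$ are omitted.

Let $u$ be a continuous vector field, and define the interior product by $\dpr{\xi,i_u\omega}:=\dpr{u\wedge\xi,\omega}$. For $T\in\Nrm_k(\R^d)$ and $\omega\in\Dscr^k(\R^d)$, the definition of $\Lcal_uT$ reads
\begin{equation}\label{eq:Lie}
-\dpr{\Lcal_uT,\omega}=\dpr{T,i_ud\omega}+\dpr{\partial T,i_u\omega}.
\end{equation}
This expression is linear in $u$, and it satisfies
\begin{equation}\label{eq:key}
|\dpr{\Lcal_uT,\omega}|\le\|u\|_K\,\Nbf(T)\,\|\omega\|_\flat\qquad\text{if }\spt\omega\subset K .
\end{equation}
If $u$ is smooth, Cartan's formula $\Lcal_u\omega=i_ud\omega+d\,i_u\omega$ turns \eqref{eq:Lie} into
\begin{equation}\label{eq:Cartan}
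-\dpr{\Lcal_uT,\omega}=\dpr{T,\Lcal_u\omega}.
\end{equation}

\subsection{Weak solutions}\label{subsec:weak}
A family $(T_t)_t$ belongs to $L^\infty([0,1];\Nrm_k(\R^d))$ if $t\mapsto\dpr{T_t,\omega}$ is measurable for every $\omega\in\Dscr^k(\R^d)$ and $\Nbf(T_t)$ is essentially bounded. Families that agree for a.e.\ $t$ are identified. By \eqref{eq:key} and the strong measurability of $b$, the function $t\mapsto\dpr{\Lcal_{b_t}T_t,\omega}$ is then integrable.

As in \cite{BD}, such a family \emph{solves} \eqref{eq:GTE} if
\[
\int_0^1\dpr{T_t,\omega}\psi'(t)-\dpr{\Lcal_{b_t}T_t,\omega}\psi(t)\,\dd t=0
\]
for all $\omega\in\Dscr^k(\R^d)$ and $\psi\in C^\infty_c((0,1))$. In this case $t\mapsto\dpr{T_t,\omega}$ has an absolutely continuous representative, and the initial condition prescribes its value $\dpr{\bar T,\omega}$ at $t=0$. Thus the initial value problem is equivalent to requiring that, for every $\omega\in\Dscr^k(\R^d)$ and a.e.\ $\tau$,
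\begin{equation}\label{eq:integral}
\dpr{T_\tau,\omega}=\dpr{\bar T,\omega}-\int_0^\tau\dpr{\Lcal_{b_t}T_t,\omega}\,\dd t .
\end{equation}
The right-hand side is continuous in $\tau$ and bounded by $C\|\omega\|_\flat$, so it defines a weakly$^*$ continuous family of currents. Testing with a countable $\|\cdot\|_\flat$-dense set of forms, we see that this family equals $T_\tau$ for a.e.\ $\tau$. We always choose this representative. Then \eqref{eq:integral} holds for every $\tau$, and $\sup_\tau\Nbf(T_\tau)<\infty$ by lower semicontinuity of the mass.

Test forms may also depend on time. A dot denotes the time derivative.

\begin{lemma}\label{lemma:test}
Let $(T_t)_t\in L^\infty([0,1];\Nrm_k(\R^d))$ solve \eqref{eq:GTE} with datum $\bar T$. Let $\omega_t(x)$ be $k$-forms, smooth in $(t,x)$ and supported in a fixed compact set. Then for every $\tau\in[0,1]$
\[
\dpr{T_\tau,\omega_\tau}-\dpr{\bar T,\omega_0}=\int_0^\tau\dpr{T_t,\dot\omega_t}-\dpr{\Lcal_{b_t}T_t,\omega_t}\,\dd t .
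\]
\end{lemma}

\begin{proof}
Put $A_s:=-\Lcal_{b_s}T_s$. The function $\dpr{A_s,\dot\omega_t}$ is measurable in $s$, continuous in $t$, and bounded by $C\|b_s\|_\infty$. By \eqref{eq:integral}, Fubini's theorem, and \eqref{eq:integral} again,
\begin{align*}
\int_0^\tau\dpr{T_t-\bar T,\dot\omega_t}\,\dd t
&=\int_0^\tau\!\!\int_0^t\dpr{A_s,\dot\omega_t}\,\dd s\,\dd t
=\int_0^\tau\dpr{A_s,\omega_\tau-\omega_s}\,\dd s\\
&=\dpr{T_\tau-\bar T,\omega_\tau}-\int_0^\tau\dpr{A_s,\omega_s}\,\dd s .
\end{align*}
Since $\int_0^\tau\dpr{\bar T,\dot\omega_t}\,\dd t=\dpr{\bar T,\omega_\tau-\omega_0}$, this is the claim.
\end{proof}

\subsection{Flows}
We call a map $f\colon\R^d\to\R^d$ \emph{admissible} if $\Lip(f)\le L$ and $|f(x)-x|\le R$ for all $x$. By the Cauchy--Lipschitz theorem (see \cite[Lemma 8.1.4]{AGS}), the equation
\[
\Phi^s_t(x)=x+\int_s^tb_r(\Phi^s_r(x))\,\dd r,\qquad s,t\in[0,1],
\]
defines a unique flow, and $\Phi^r_t\circ\Phi^s_r=\Phi^s_t$. The equation itself and Gronwall's inequality show that every $\Phi^s_t$ is admissible.

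If $v$ is a smooth bounded field, its flow $X_{s,t}$ from time $s$ to time $t$ consists of diffeomorphisms and is smooth in $(s,t,x)$. Moreover, every smooth family of forms satisfies
\begin{equation}\label{eq:pullback-derivative}
\frac{\dd}{\dd t}\big(X_{0,t}^*\,\omega_t\big)=X_{0,t}^*\big(\dot\omega_t+\Lcal_{v_t}\omega_t\big),
\end{equation}
see \cite[Theorem 9.48 and Propositions 22.14--22.15]{Lee}.

\subsection{Pushforward}\label{subsec:push}
Let $f$ be smooth and admissible, and let $\omega\in\Dscr^k(\R^d)$ be supported in $B_r$. Since $d(f^*\omega)=f^*d\omega$, we have
\begin{equation}\label{eq:pullback-bound}
\spt f^*\omega\subset B_{r+R},\qquad\|f^*\omega\|_\infty\le L^k\|\omega\|_\infty,\qquad\|f^*\omega\|_\flat\le L^{k+1}\|\omega\|_\flat .
\end{equation}
For $T\in\Nrm_k(\R^d)$ one sets $\dpr{f_*T,\omega}:=\dpr{T,f^*\omega}$. Then $\partial f_*T=f_*\partial T$ and
\begin{equation}\label{eq:push-bound}
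\Nbf(f_*T)\le L^k\,\Nbf(T).
\end{equation}
If $f$ is admissible but not smooth, the pushforward is defined as in \cite[4.1.14]{Federer} by
\begin{equation}\label{eq:push-def}
\dpr{f_*T,\omega}:=\lim_{j\to\infty}\dpr{(f_j)_*T,\omega},
\end{equation}
where $f_j$ are any smooth admissible maps converging to $f$ locally uniformly, for instance mollifications of $f$. The bound \eqref{eq:push-bound} passes to the limit.

As $T$ need not have compact support, we recall why \eqref{eq:push-def} is a good definition. If $g,h$ are smooth and admissible, so is $g_\theta:=(1-\theta)g+\theta h$ for $\theta\in[0,1]$. The homotopy formula for forms states that $h^*\omega-g^*\omega=dH\omega+Hd\omega$, where
\[
\dpr{\xi,H\omega(x)}:=\int_0^1\big\langle(h(x)-g(x))\wedge Dg_\theta(x)[\xi],\,\omega(g_\theta(x))\big\rangle\,\dd\theta .
\]
If $\spt\omega\subset B_r$, it follows that
\[
|\dpr{h_*T-g_*T,\omega}|=|\dpr{\partial T,H\omega}+\dpr{T,Hd\omega}|\le L^k\|h-g\|_{B_{r+R}}\Nbf(T)\|\omega\|_\flat .
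\]
Hence the limit in \eqref{eq:push-def} exists and does not depend on the sequence.

\section{Smooth approximation of the vector field}\label{sec:approx}

Extend $b$ by zero for $t\notin[0,1]$, and set $b^j:=b*\rho_j$, where $\rho_j\ge0$ is a standard mollifier on $\R\times\R^d$ supported in the ball of radius $1/j$. Each $b^j$ is smooth and bounded. We denote by $X^j_{s,t}$ its flow from time $s$ to time $t$.

\begin{lemma}\label{lemma:approx}
The following hold:
\begin{enumerate}
\item $X^j_{s,t}$ is admissible for all $j$ and all $s,t\in[0,1]$;
\item $\varepsilon_j(K):=\int_0^1\|b^j_t-b_t\|_K\,\dd t\to0$ for every compact set $K$;
\item $X^j_{0,t}\to\Phi^0_t$ locally uniformly, for every $t\in[0,1]$.
\end{enumerate}
In particular, by \eqref{eq:push-def}, $(X^j_{0,t})_*\bar T\to(\Phi^0_t)_*\bar T$ weakly$^*$ for all $\bar T\in\Nrm_k(\R^d)$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
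(1) The field $b^j$ is an average of translates of $b$. Hence $\int_0^1\|b^j_t\|_\infty\,\dd t\le R$ and $\int_0^1\Lip(b^j_t)\,\dd t\le\log L$, and the flow of $b^j$ obeys the same bounds as that of $b$.

(2) We average the inequality $|b_{t-h}(x-z)-b_t(x)|\le|z|\Lip(b_{t-h})+|b_{t-h}(x)-b_t(x)|$ against $\rho_j(h,z)$ and obtain
\[
\varepsilon_j(K)\le\frac{\log L}{j}+\sup_{|h|\le1/j}\int_\R\|b_{t-h}-b_t\|_K\,\dd t .
\]
This tends to zero by continuity of translations in $L^1(\R;C^0(K;\R^d))$.

(3) For $x\in B_r$ the curve $X^j_{0,s}(x)$ stays in $B_{r+R}$, so that
\[
|X^j_{0,t}(x)-\Phi^0_t(x)|\le\varepsilon_j(B_{r+R})+\int_0^t\Lip(b_s)\,|X^j_{0,s}(x)-\Phi^0_s(x)|\,\dd s .
\]
By Gronwall's inequality the left-hand side is at most $L\,\varepsilon_j(B_{r+R})$.
\end{proof}

\section{Existence}\label{sec:existence}

\begin{theorem}[Existence]\label{thm:existence}
Assume \eqref{eq:L} and let $\bar T\in\Nrm_k(\R^d)$. The family $T_t:=(\Phi^0_t)_*\bar T$ belongs to $L^\infty([0,1];\Nrm_k(\R^d))$ and solves \eqref{eq:GTE} with initial datum $\bar T$.
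\end{theorem}

\begin{proof}
Set $T^j_t:=(X^j_{0,t})_*\bar T$. By Lemma \ref{lemma:approx} and \eqref{eq:push-bound}, for every $t$ we have $T^j_t\to T_t$ weakly$^*$, and $\Nbf(T^j_t),\Nbf(T_t)\le L^k\Nbf(\bar T)$. In particular $(T_t)_t\in L^\infty([0,1];\Nrm_k(\R^d))$. Fix $\omega\in\Dscr^k(\R^d)$ and $\tau\in[0,1]$.

\textit{Step 1.} By \eqref{eq:pullback-derivative} and \eqref{eq:Cartan},
\[
\frac{\dd}{\dd t}\dpr{T^j_t,\omega}=\dpr{\bar T,(X^j_{0,t})^*\Lcal_{b^j_t}\omega}=-\dpr{\Lcal_{b^j_t}T^j_t,\omega}.
\]
Integrating in time we get
\[
\dpr{T^j_\tau,\omega}=\dpr{\bar T,\omega}-\int_0^\tau\dpr{\Lcal_{b_t}T^j_t,\omega}\,\dd t-\int_0^\tau\dpr{\Lcal_{b^j_t-b_t}T^j_t,\omega}\,\dd t .
\]

\textit{Step 2.} We let $j\to\infty$. By \eqref{eq:key}, the last integral is bounded in absolute value by $L^k\Nbf(\bar T)\|\omega\|_\flat\,\varepsilon_j(\spt\omega)$, which tends to zero. The currents $T^j_t$ and $\partial T^j_t$ have equibounded masses, so they converge to $T_t$ and $\partial T_t$ also on continuous compactly supported forms, such as $i_{b_t}d\omega$ and $i_{b_t}\omega$. By \eqref{eq:Lie} this gives $\dpr{\Lcal_{b_t}T^j_t,\omega}\to\dpr{\Lcal_{b_t}T_t,\omega}$ for every $t$. By \eqref{eq:key} the convergence is dominated by $C\|b_t\|_\infty$. In the limit we obtain \eqref{eq:integral}.
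\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Assume \eqref{eq:L} and let $\bar T\in\Nrm_k(\R^d)$. If $(T_t)_t\in L^\infty([0,1];\Nrm_k(\R^d))$ solves \eqref{eq:GTE} with initial datum $\bar T$, then $T_\tau=(\Phi^0_\tau)_*\bar T$ for every $\tau\in[0,1]$.
\end{theorem}

\begin{proof}
Fix $\tau\in[0,1]$ and $\omega\in\Dscr^k(\R^d)$ supported in $B_r$. Set $K:=B_{r+R}$ and
\[
\omega^j_t:=(X^j_{t,\tau})^*\omega .
\]
These forms are smooth in $(t,x)$, and $\omega^j_\tau=\omega$. By Lemma \ref{lemma:approx}(1) and \eqref{eq:pullback-bound},
\begin{equation}\label{eq:uniform}
\spt\omega^j_t\subset K,\qquad\|\omega^j_t\|_\flat\le L^{k+1}\|\omega\|_\flat .
\end{equation}

\textit{Step 1.} The form $(X^j_{0,t})^*\omega^j_t=(X^j_{0,\tau})^*\omega$ does not depend on $t$, so \eqref{eq:pullback-derivative} yields $\dot\omega^j_t=-\Lcal_{b^j_t}\omega^j_t$. By \eqref{eq:Cartan} we have $\dpr{T_t,\dot\omega^j_t}=\dpr{\Lcal_{b^j_t}T_t,\omega^j_t}$, and Lemma \ref{lemma:test} becomes
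\begin{equation}\label{eq:duality}
\dpr{T_\tau,\omega}-\dpr{\bar T,\omega^j_0}=\int_0^\tau\dpr{\Lcal_{b^j_t-b_t}T_t,\omega^j_t}\,\dd t .
\end{equation}

\textit{Step 2.} From \eqref{eq:duality}, \eqref{eq:key} and \eqref{eq:uniform} we deduce
\begin{equation}\label{eq:error}
\big|\dpr{T_\tau-(X^j_{0,\tau})_*\bar T,\omega}\big|\le L^{k+1}\|\omega\|_\flat\int_0^\tau\|b^j_t-b_t\|_K\,\Nbf(T_t)\,\dd t .
\end{equation}
The integral is at most $\varepsilon_j(K)\sup_t\Nbf(T_t)$. Letting $j\to\infty$ and using Lemma \ref{lemma:approx}, we conclude that $\dpr{T_\tau,\omega}=\dpr{(\Phi^0_\tau)_*\bar T,\omega}$.
\end{proof}

\section{On stability and the role of the hypotheses}\label{sec:stability}

Identity \eqref{eq:duality} also gives continuous dependence on the datum and on the field, measured in the flat norm $\Fbf(T):=\sup\{\dpr{T,\omega}:\omega\in\Dscr^k(\R^d),\ \|\omega\|_\flat\le1\}$.

\begin{proposition}[Stability]
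Let $b$ and $c$ satisfy \eqref{eq:L}, and let $L$ be the constant associated with $b$. Let $(T_t)_t$ and $(S_t)_t$ be the solutions driven by $b$ and $c$, with data $\bar T,\bar S\in\Nrm_k(\R^d)$ respectively. Then for every $\tau\in[0,1]$
\[
\Fbf(S_\tau-T_\tau)\le L^{k+1}\Big(\Fbf(\bar S-\bar T)+\int_0^\tau\|b_t-c_t\|_\infty\,\Nbf(S_t)\,\dd t\Big).
\]
\end{proposition}

\begin{proof}
Keep the forms $\omega^j_t$ built from $b^j$ in the previous proof. Step 1 there shows that \eqref{eq:duality} also holds with $S_t,\bar S,c_t$ in place of $T_t,\bar T,b_t$. Subtracting the two identities,
\[
\dpr{S_\tau-T_\tau,\omega}=\dpr{\bar S-\bar T,\omega^j_0}+\int_0^\tau\dpr{\Lcal_{b_t-c_t}S_t,\omega^j_t}+\dpr{\Lcal_{b^j_t-b_t}(S_t-T_t),\omega^j_t}\,\dd t .
\]
We estimate with \eqref{eq:key} and \eqref{eq:uniform}, let $j\to\infty$ so that the last term disappears, and take the supremum over $\|\omega\|_\flat\le1$.
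\end{proof}

\begin{remark}
If $b$ is also bounded, uniqueness holds in the larger class $\int_0^1\Nbf(T_t)\,\dd t<\infty$, which is the one considered in \cite{BDR-Lip} for autonomous fields. Indeed, \eqref{eq:integral}, Lemma \ref{lemma:test} and \eqref{eq:error} remain valid in this class, since their proofs only need $T_t$ to be normal for a.e.\ $t$. The functions $t\mapsto\|b^j_t-b_t\|_K$ are now equibounded and tend to zero in measure. Hence the right-hand side of \eqref{eq:error} tends to zero by dominated convergence.
\end{remark}

\begin{remark}
The mass of $\partial T_t$ enters the error estimate through the term $\dpr{\partial T_t,i_u\omega^j_t}$, where $u=b^j_t-b_t$. Without a bound on this mass, one would have to differentiate $u$ and to control the full gradient of $\omega^j_t$. This is consistent with the example in \cite[Section 6]{BD}, which shows that for currents of finite mass uniqueness fails for every notion of solution that is stable and agrees with the smooth one.
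\end{remark}

\end{document}
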